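# Fusion products of adjoint and Demazure modules: a theorem in families and a counterexample to the Feigin–Loktev conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with highest root $\theta$, with the invariant form normalized by $(\theta,\theta)=2$. Let $e,h,f$ be the $\mathfrak{sl}_2$-triple of $\theta$, and write $x_j=x\otimes t^j$. We regard the simple module $V(\mu)$ as a $\mathfrak g[t]$-module by evaluation at $0$. Let $D_N=D(1,N\theta)$ be the level one Demazure module, with generator $v_N$. Put $V=V(\theta)$, $D=D_1$ and
$$Q_{m,n}=D_{m+n}/\langle f_{2m+n}v_{m+n}\rangle .$$

The main theorem of Ravinder [R1] consists of short exact sequences among these modules and the following assertion.

> **R(m,n).** For all distinct parameters, $D^{*m}*V^{*n}\cong Q_{m,n}$.

### Previous results

Feigin and Loktev [FL] conjectured that fusion products do not depend on their parameters. The conjecture was still recorded as open in November 2026 [KM]. The main known cases are:

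- simple $\mathfrak{sl}_2$-modules [FF, CV];
- Kirillov–Reshetikhin modules [N];
- $D(\ell_1,\ell_1\nu_1)*\cdots*D(\ell_k,\ell_k\nu_k)*D(\ell,\mu)$, with $\nu_i$ dominant coweights and $\ell_1\ge\dots\ge\ell_k\ge\ell$. This is due to Dumanski [D] and extends [FoL, R2].

In rank at least two, none of these statements allows two factors of the form $V(k\theta)$.

Ravinder's proof takes R(0,n) from E. Feigin [F]. Kus and Littelmann [KL, §3.4] reported a gap in [F] and proposed a proof of a more general statement, which includes $V(k\theta)^{*n}$. Their argument checks the initial forms of generators of a left ideal, and these need not generate the initial ideal. We show that R(0,n) is false in general, and we use none of these claims.

Song and Zeng [SZ] recently found a related anomaly: the level one vertex algebra of $E_8$ is not classically free. We do not use their result.

### New results

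We first prove a form of Ravinder's theorem that holds in every type. It keeps the parameters as variables, in a variant of the global modules of [DF].

Let $M_1,\dots,M_N$ be finite-dimensional graded $\mathfrak g[t]$-modules, each generated by a highest weight vector of degree $0$. Let $v$ be the tensor product of these vectors, and put $A=\mathbb C[z_1,\dots,z_N]$. Let $x\otimes\varphi(t)$ act $A$-linearly on $A\otimes\bigotimes M_p$, acting on $M_p$ through $x\otimes\varphi(t+z_p)$. Define the graded **fusion family** and its zero fibre by
$$\mathcal M(M_1,\dots,M_N)=A\cdot U(\mathfrak g[t])v,\qquad \overline{\mathcal M}=\mathcal M/(z_1,\dots,z_N)\mathcal M .$$
Write $\mathcal M_{m,n}$ for the family of $m$ copies of $D$ followed by $n$ copies of $V$. Write $\tau_j$ for the degree shift.

**Theorem A.** *Let $\mathfrak g$ be any simple Lie algebra and $N=m+n$.*

1. *For $m\ge1$ there is an exact sequence*
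$$0\to\tau_{2m+n-1}\mathcal M_{m-1,n}[z_m]\to\mathcal M_{m,n}\to\mathcal M_{m-1,n+1}\to0,$$
*where the first family is taken in the variables other than $z_m$.*
2. *Put $P_m=\prod_{p\le m}(t-z_p)^2\prod_{p>m}(t-z_p)$. Then $\mathcal M_{m,n}=\mathcal M_{N,0}/\langle(f\otimes P_m)v\rangle$ and $\overline{\mathcal M}_{m,n}=Q_{m,n}$.*
3. *The $A$-module $\mathcal M_{m,n}$ is reflexive, of projective dimension at most $\max(0,N-3)$.*
4. *R(m,n) holds if and only if $\mathcal M_{m,n}$ is free. It holds whenever $n\le1$ or $N\le3$.*

When the families are free, setting $z=0$ gives both parts of Ravinder's theorem. In types A and C we prove freeness for a larger class, which includes arbitrary, unequal multiples of $\theta$.

**Theorem B.** *Suppose that either*

- *$\mathfrak g=\mathfrak{sl}_{r+1}$ and $\mu_p=a_p\omega_1+b_p\omega_r$, with $a_1\ge\dots\ge a_n\ge1$ and $b_1\ge\dots\ge b_n\ge1$; or*
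- *$\mathfrak g=\mathfrak{sp}_{2r}$ and $\mu_p=a_p\omega_1$, with $a_p\ge1$.*

*Then $F(m;\mu)=D^{*m}*V(\mu_1)*\cdots*V(\mu_n)$ has a free family and is independent of the parameters. For $m\ge1$ there are exact sequences*
$$0\to\tau_{2m+n-1}F(m-1;\mu)\to F(m;\mu)\to F(m-1;\mu,\theta)\to0 .$$
*In particular, R(m,n) always holds in types A and C.*

Some restriction on the type is necessary. We use Bourbaki's numbering.

**Theorem C.**

1. *Let $\mathfrak g=E_8$, and form $V^{*4}$ with distinct parameters $(a,-a,b,-b)$. The multiplicity of $V(\omega_1)$ in degree $10$ is strictly larger when $a^2+b^2=0$ than when $a^2+b^2\neq0$.*
2. *For $E_8$, R(m,n) holds if and only if $n\le1$ or $m+n\le3$.*
3. *For $E_7$, R(m,n) fails whenever $n\ge2$ and $m+n\ge5$.*

Thus **the Feigin–Loktev conjecture is false**, even for graded characters and for four copies of one irreducible evaluation module.

We do not decide the remaining cases of R(m,n) in types $B$, $D$, $E_6$, $F_4$, $G_2$, or those with $m+n=4$ in type $E_7$.

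## 2. Preliminaries

Recall that the fusion product at distinct $z_1,\dots,z_N$ is the associated graded of the shifted tensor product for the filtration $F^j=U(\mathfrak g[t])_{\le j}\,v$.

**Lemma 1.**

(a) *Let $\{1,\dots,N\}=I\sqcup J$. After inverting all $z_i-z_j$ with $i\in I$ and $j\in J$, the family $\mathcal M$ equals the external product $\mathcal M_I\boxtimes\mathcal M_J$.*

(b) *The fibre $\overline{\mathcal M}$ surjects onto every fusion product. This surjection is an isomorphism if and only if $\mathcal M$ is free.*

(c) *If $\mathcal M$ is free, so is each $\mathcal M_I$.*

(d) *For $N=2$, the family is extended from a graded $\mathbb C[z_1-z_2]$-submodule of $M_1\otimes M_2[z_1-z_2]$. Families with $N\le2$ are free.*

*Proof.* The action factors through $\mathfrak g\otimes A[t]/\prod_p(t-z_p)^c$ for large $c$. So (a) follows from the Chinese remainder theorem. Since $\mathcal M(M)=M[z]$, the rank of $\mathcal M$ is $\prod\dim M_p$.

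Evaluation at $z$ maps the degree $j$ part of $\mathcal M$ into $F^j$, and onto $F^j/F^{j-1}$. It maps the degree $j$ part of $(z_1,\dots,z_N)\mathcal M$ into $F^{j-1}$. This gives the surjection in (b), as in [DF]. By the graded Nakayama lemma, $\mathcal M$ is free exactly when $\dim\overline{\mathcal M}$ equals its rank.

For (c), take the fibre at a point where $z_I=0$ and the other coordinates are distinct and nonzero, and use (a). For (d), generate $\mathcal M$ using $\mathfrak g[t-z_1]$. ∎

Let $\mathbb L$ be the level one simple affine vertex algebra. It has vacuum $\mathbf 1$, currents $x(z)=\sum x_jz^{-j-1}$ and Virasoro operators $L_j$. We call the $L_0$-eigenvalue the *energy*. We use the following standard facts [FK, FoL, CV].

- $D_N=U(\mathfrak g[t])v_N\subset\mathbb L$, where $v_N=e_{-2N+1}\cdots e_{-3}e_{-1}\mathbf 1$. This vector has energy $N^2$ and is a nonzero multiple of $e_{-N}^N\mathbf 1$. Also $f_{2N-1}v_N=v_{N-1}$.
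- $D=\mathfrak g\oplus\mathbb C\mathbf 1$, with $x_1y=(x,y)\mathbf 1$, and $\dim D_N=(\dim\mathfrak g+1)^N$.
- $D_N$ is the quotient of the local Weyl module $W(N\theta)$ by the relations $(f_\alpha\otimes t^{N(\theta,\alpha)})v_N=0$ for $\alpha>0$.
- $[L_j,x(z)]=\partial_z(z^{j+1}x(z))$.

Put $\mathbf 1(z)=\mathrm{id}$. For $y_p\in D$ define
$$\Psi(y_1\otimes\cdots\otimes y_N)=y_1(z_1)\cdots y_N(z_N)\mathbf 1 .$$
Each energy component is a rational function with poles only on the diagonals, and it does not depend on the order of the fields. The identity
$$[x\otimes\varphi,\,y(z)]=\varphi(z)[x,y](z)+\varphi'(z)(x,y)$$
shows that $\Psi$ is $\mathfrak g[t]$-equivariant. The lattice construction for the $\mathfrak{sl}_2$ of $\theta$ gives
$$\Psi(v)=\prod_{p<q}(z_p-z_q)^2\,\bigl(v_N+\text{terms of higher energy}\bigr),\tag{1}$$
where the last factor is a power series in $z$.

For distinct numbers $z_p$ we obtain a map $\Psi_z$ to the completion of $\mathbb L$ by energy. For a subspace $X$ of this completion, let $\operatorname{in}X$ be the span of the lowest-energy components of its elements.

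**Lemma 2.** *The map $\Psi_z$ is injective, and $\operatorname{in}\Psi_z(D^{\otimes N})=D_N$. If $K=\ker(D^{\otimes N}\to V^{\otimes N})$, then at the parameters $z$,*
$$V^{*N}\cong D_N/\operatorname{in}\Psi_z(K).$$
*Degree $j$ corresponds to energy $N^2-j$.*

*Proof.* By (1), $\Psi_z(F^j)$ lies in energies at least $N^2-j$. The associated graded map is a surjection $D^{*N}\to D_N$, and it is an isomorphism by dimension. Hence $\Psi_z$ is injective and strictly compatible with the filtrations. Finally, $V^{\otimes N}$ carries the quotient filtration. ∎

## 3. Proof of Theorem A

**Lemma 3.** *Let each of $M_1,\dots,M_{N-1}$ be either $D$ or some $V(\mu)$ with $\mu\ne0$. Put $\varepsilon_p=2$ or $1$ respectively, and $P(t)=\prod_{p<N}(t-z_p)^{\varepsilon_p}$. Suppose that $\mathcal M'=\mathcal M(M_1,\dots,M_{N-1})$ is reflexive. Then the kernel of*
$$\mathcal M(M_1,\dots,M_{N-1},D)\twoheadrightarrow\mathcal M(M_1,\dots,M_{N-1},V)$$
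*is $\mathcal A=P(z_N)\,\mathcal M'[z_N]\otimes\mathbf 1$. It is generated by $(f\otimes(t-z_N)P(t))v$.*

*Proof.* The stated vector equals $P(z_N)v'\otimes\mathbf 1$, where $v'$ is the generator of $\mathcal M'$. So it generates $\mathcal A$, and $\mathcal A$ lies in the kernel.

A reflexive module is the intersection of its localizations at primes of height one. It therefore suffices to prove equality at such primes. By Lemma 1(a), equality is clear except at the primes $(z_p-z_N)$, where it reduces to the case $N=2$. By Lemma 1(d) we may then put $z_1=0$ and $z_2=u$. We must show that if $w\otimes\mathbf 1$ lies in the family, then $u^{\varepsilon_1}$ divides $w$.

If $M_1=D$, then $\Psi(w\otimes\mathbf 1)=w$, and this is divisible by $u^2$ by (1).

If $M_1=V(\mu)$, by homogeneity we need only exclude nonzero constant $w$. Define a $\mathfrak g$-map $\ell$ from the degree one part of $V(\mu)\otimes D[u]$ to $V(\mu)$ by
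$$\ell(u\,w\otimes y)=yw\quad(y\in\mathfrak g),\qquad \ell(w\otimes\mathbf 1)=(\mu,\theta)w .$$
The degree one part of the family is generated over $\mathfrak g$ by $uv$ and the vectors
$$x_1v=u\,v_\mu\otimes[x,e]+(x,e)\,v_\mu\otimes\mathbf 1 .$$
The map $\ell$ kills all of these, because $[x,e]v_\mu=-(x,e)(\mu,\theta)v_\mu$. Since $(\mu,\theta)\neq0$, we get $w=0$. ∎

The fibre $\overline{\mathcal M}_{N,0}$ satisfies the defining relations of $D_N$, because $f_\alpha\otimes\prod_p(t-z_p)^{(\theta,\alpha)}$ kills $v$. By dimension, $\overline{\mathcal M}_{N,0}=D_N$ and $\mathcal M_{N,0}$ is free.

Suppose that the families with $N-1$ factors are reflexive. Then Lemma 3 gives part 1 for $N$ factors. It also shows that the kernel of $\mathcal M_{N,0}\to\mathcal M_{m,n}$ is generated by the vectors $(f\otimes P_j)v$ with $m\le j<N$. Now $P_m$ divides $P_j$, and $h_iv\in Av$ for $i\ge0$. Applying the $h_i$ shows that $(f\otimes P_m)v$ alone generates the kernel. This gives part 2.

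In particular, parts 1 and 2 hold for $N\le3$. The next lemma lets the induction continue.

**Lemma 4.** *The family $\mathcal M_{0,3}$ is free.*

*Proof.* Put $d=\dim\mathfrak g$ and $J=\langle f_3v_3\rangle\subset D_3$. We must show that $\dim Q_{0,3}\le d^3$, that is, $\dim J\ge3d^2+3d+1$.

Let $G_j\subset\mathbb L$ be spanned by products of at most $j$ modes applied to $\mathbf 1$. Put $I_k=\mathbb C\mathbf 1\oplus\bigoplus_{j=1}^k\mathfrak g_{-j}\mathbf 1$. Since $f_3v_3\propto e_{-3}^2\mathbf 1$ and $f_3^2v_3\propto e_{-3}\mathbf 1$, we have $I_3\subset J\subset G_2$. So it suffices to show that the image of $J$ in $G_2/G_1$ has dimension at least $3d^2$.

*Step 1: two factors.* We have $Q_{0,2}=D_2/I_2$, which lives in degrees $0,1,2$. Put $u=z_1-z_2$ and $B=\mathbb C[z_1,z_2]^{S_2}$. Let $S_2$ exchange the factors and the variables simultaneously. Lemma 1(d) gives
$$\mathcal M_{0,2}=\bigoplus_{i=0}^2W_i\,u^i\,\mathbb C[z_1,z_2],$$
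where $\mathfrak g^{\otimes2}=W_0\oplus W_1\oplus W_2$ as $\mathfrak g\times S_2$-modules and $W_0=V(2\theta)$. Since $S_2$ acts trivially on the zero fibre, $W_1=\Lambda^2\mathfrak g$. Moreover
$$\mathcal N:=U(\mathfrak g[t])(e\otimes e)=\mathcal M_{0,2}^{S_2}=\bigoplus_i W_i\,u^iB,\qquad \mathcal N/B_+\mathcal N=Q_{0,2}.$$
Here we used that $h_j$ acts on $e\otimes e$ by $2(z_1^j+z_2^j)$.

*Step 2: the map $Q_{0,2}\to G_2/G_1$ is injective.* Otherwise $\mathfrak g_{-3}\mathbf 1\subset D_2$. Its image in $Q_{0,2}$ is then a copy of $\mathfrak g$ in $W_1$ killed by $\mathfrak g\otimes t$. The module $\Lambda^2\mathfrak g$ contains $\mathfrak g$ exactly once, so the Lie bracket is nonzero on this copy. But $x_1:W_1\to W_2$, followed by the invariant form, sends $\sum y\otimes y'$ to $\sum(x,[y,y'])$. This is a contradiction.

*Step 3: all coefficients.* By (1), for $w\in\mathcal N$ the series $u^{-2}\Psi(w)$ is, modulo $G_1$, a symmetric power series. Taking its coefficients defines a $\mathfrak g[t]$-map
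$$\iota:\mathcal N\otimes_BB^*\to G_2/G_1,$$
where $*$ denotes the graded dual. We claim that $\iota$ is injective.

After multiplication by $u^2$, the transpose of $\iota$ is the map
$$(G_2/G_1)^*\to\mathcal C=\bigoplus_iW_i^*\,u^{2-i}B,\qquad \xi\mapsto\xi\circ\Psi .$$
By Step 2, its image surjects onto $\mathcal C/B_+\mathcal C$. Since $L_1$ and $L_2$ preserve each $G_j$, the image is stable under $\mathcal L_j=\sum_p\partial_p\circ z_p^{j+1}$ for $j=1,2$. With $s=z_1+z_2$,
$$\mathcal L_1(s^ku^j)=\left(\tfrac k2+j+2\right)s^{k+1}u^j+\tfrac k2s^{k-1}u^{j+2},$$
$$\mathcal L_2(u^j)=\tfrac{3(j+2)}4s^2u^j+\tfrac{j+6}4u^{j+2}.$$
For $j\ge0$, the vectors $\mathcal L_1(su^j)$ and $\mathcal L_2(u^j)$ are independent, so their span contains $u^{j+2}$. Induction on $k$ now gives $B_+\mathcal C\subset\mathcal L_1\mathcal C+\mathcal L_2\mathcal C$. By induction on the degree, the image is all of $\mathcal C$. This proves the claim.

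*Step 4: the count.* The vectors $f_3v_3,f_4v_3,f_5v_3$ lie in $J$ and are nonzero, because $h_1f_jv_3=-2f_{j+1}v_3$ and $f_5v_3=v_2$. They have distinct energies and weight $2\theta$, so they are independent elements of $\iota((e\otimes e)\otimes B^*)$.

Let $E$ be the set of $\eta\in B^*$ for which $\iota((e\otimes e)\otimes\eta)$ lies in the image of $J$. Then $\dim E\ge3$, and the action of the $h_j$ shows that $E$ is a $B$-submodule. So the image of $J$ contains $\iota(\mathcal N\otimes_BE)$, which has dimension at least $3d^2$. ∎

By Lemma 4 and part 1, all the families $\mathcal M_{m,n}$ with $N=3$ are free.

Let $N\ge4$, and assume parts 1–3 for fewer factors. Then parts 1 and 2 hold for $N$. Starting from the free module $\mathcal M_{N,0}$, the exact sequences give
$$\operatorname{pd}\mathcal M_{m-1,n+1}\le\max(\operatorname{pd}\mathcal M_{m,n},\,1+\operatorname{pd}\mathcal M_{m-1,n})\le N-3 .$$

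We check reflexivity at each prime $\mathfrak p$. If $\mathfrak p$ contains all the $z_i-z_j$, its height is at least $N-1$. The Auslander–Buchsbaum formula then gives depth at least $2$ at $\mathfrak p$. At any other prime, Lemma 1(a) identifies the family with a localization of an external product of reflexive modules, which is reflexive. So the torsion-free module $\mathcal M_{m,n}$ satisfies Serre's condition $S_2$, and it is reflexive. This proves part 3.

Part 4 follows from Lemma 1(b). For $n=1$, note that $Q_{m,1}=D_{m+1}/D_m$ has dimension $d(d+1)^m$, which is the rank of $\mathcal M_{m,1}$. ∎

## 4. Proof of Theorem B

We use convolution varieties, as in [D], and find a suitable complete intersection inside one.

**Proposition 5.** *Let $\mathfrak g=\mathfrak{sl}_{r+1}$, and let $\mathbf a,\mathbf b\in\mathbb Z_{\ge0}^n$ be weakly decreasing. Then the family $\mathcal M$ of the modules $V(\mu_p)$, with $\mu_p=a_p\omega_1+b_p\omega_r$, is free.*

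*Proof.* Let $U=\mathbb C^{r+1}$, with standard basis $u_0,\dots,u_r$. Let $\mathcal Y\to\mathbb A^n$ parametrize chains of $\mathbb C[t]$-lattices in $U(t)$,
$$E_n\subset\dots\subset E_0=U[t]=F_0\subset\dots\subset F_n,$$
with $F_j/F_{j-1}\cong E_{j-1}/E_j\cong\mathbb C[t]/(t-z_j)$. It is a tower of $2n$ bundles with fibre $\mathbb P^r$. Put
$$\mathcal O(\mathbf a,\mathbf b)=\bigotimes_j(F_j/F_{j-1})^{-a_j}\otimes(E_{j-1}/E_j)^{b_j}.$$
For $S\subset\{1,\dots,n\}$ with indicator vector $1_S$, put $\mathcal L_S=\mathcal O(\mathbf a-1_S,\mathbf b-1_S)$. Write $\mathcal L=\mathcal L_\emptyset$.

Over distinct $z_j$, the fibre of $\mathcal Y$ is $(\mathbb P(U)\times\mathbb P(U^*))^n$. Let $Y=Y^+\times Y^-$ be the zero fibre, where the two factors parametrize the $F_j$ and the $E_j$.

*Step 1: $H^{>0}(Y,\mathcal L_S)=0$.* By the Künneth formula and duality of lattices, it suffices to treat $\mathcal O(\mathbf c)$ on $Y^+$, where all $c_p\ge-1$ and $c_p\ge c_q-1$ for $p<q$. We adapt an argument of Broer [Br].

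Suppose that $c_{j+1}=c_j+1$. The zero divisor $\Delta$ of $t:F_{j+1}/F_j\to F_j/F_{j-1}$ is a $\mathbb P^1$-bundle, by forgetting $F_j$. The bundle $\mathcal O(\mathbf c)$ has degree $-1$ on its fibres. So $\mathcal O(\mathbf c)$ has the same cohomology as $\mathcal O(\mathbf c)(-\Delta)$, which is obtained by exchanging $c_j$ and $c_{j+1}$. This exchange preserves the hypotheses. We may therefore assume that $\mathbf c$ is weakly decreasing.

Each $\det(t^{-1}F_j/F_j)$ is trivial, so $\omega_{Y^+}^{-1}=\mathcal O(r+1,\dots,r+1)$. Hence $\mathcal O(\mathbf c)\otimes\omega_{Y^+}^{-1}$ is a product of nonnegative powers of the Plücker bundles $\det(F_j/F_0)^{-1}$, with a positive power for $j=n$. It is nef and big, since $F_n$ generically determines the chain. The Kawamata–Viehweg theorem gives the vanishing.

*Step 2: a complete intersection.* Put $Z_0=Y$. Let $Z_j\subset Z_{j-1}$ be the zero scheme of
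$$t^j:F_j/F_{j-1}\to E_{j-1}/E_j .$$
This map is well defined on $Z_{j-1}$, and it vanishes exactly when $t^jF_j\subset E_j$. We claim that $Z_j$ is integral of codimension $j$. Each of its components has codimension at most $j$.

The locus in $Y$ where $t$ has Jordan type $\nu$ on $F_j/E_j$ has codimension at least $\sum_i(i-1)\nu_i$. To see this, build the chains one lattice at a time. Each choice in $\mathbb P^r$ adds one box to the Jordan type. In a basis adapted to the current pair of lattices, adding a box to row $i$ forces the first $i-1$ coordinates to vanish.

On $Z_j$ we have $|\nu|=2j$ and $\nu_1\le j$. Hence $\sum(i-1)\nu_i\ge j$, with equality only for $\nu=(j,j)$. So $Z_j$ is a local complete intersection of codimension $j$, and its open subset $Z_j^\circ$ of type $(j,j)$ is dense. Also $Z_j^\circ\subset Z_{j-1}^\circ$, because the Jordan type of a subquotient is contained in that of the whole module.

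Over $Z_{j-1}^\circ$, the new equation is a bilinear form on $\mathbb P^r\times\mathbb P^r$. Its rank is $2$ if $j>1$ and $r+1$ if $j=1$. It therefore defines a flat family of integral hypersurfaces. By induction, $Z_j^\circ$ is integral. Since $Z_j$ is Cohen–Macaulay, it is integral too.

*Step 3: sections.* For $S\subset\{j+1,\dots,n\}$ there is an exact sequence
$$0\to\mathcal L_{S\cup\{j\}}|_{Z_{j-1}}\to\mathcal L_S|_{Z_{j-1}}\to\mathcal L_S|_{Z_j}\to0 .$$
By Step 1 and induction on $j$, none of these sheaves has higher cohomology. Hence $H^0(Y,\mathcal L)\to H^0(Z_n,\mathcal L)$ is surjective. Computing Euler characteristics on a general fibre of $\mathcal Y$ gives
$$h^0(Z_n,\mathcal L)=\prod_p\left[\tbinom{a_p+r}{r}\tbinom{b_p+r}{r}-\tbinom{a_p+r-1}{r}\tbinom{b_p+r-1}{r}\right]=\prod_p\dim V(\mu_p).$$

*Step 4: freeness.* By Step 1, scaling of $z$ and base change, $\mathcal P=\operatorname{Hom}_A(H^0(\mathcal Y,\mathcal L),A)$ is graded free. Its fibres are the $\mathfrak g[t]$-modules $H^0(\mathcal Y_z,\mathcal L)^*$. Put $\pi_j=\prod_{p\le j}(t-z_p)$, and let $y$ be the section of $\mathcal Y$ given by
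$$F_j=U[t]+\pi_j^{-1}\mathbb C[t]u_0,\qquad E_j=\pi_j\mathbb C[t]u_r\oplus\bigoplus_{i<r}\mathbb C[t]u_i .$$
Evaluation along $y$ gives a homogeneous vector $w\in\mathcal P$. For distinct $z_p$, the vector $w(z)$ spans the highest weight line of $\bigotimes_p(S^{a_p}U\otimes S^{b_p}U^*)$, with the $p$-th factor evaluated at $z_p$. So $w$ and $v$ have the same annihilator in $A\otimes U(\mathfrak g[t])$, and $w$ generates a copy of $\mathcal M$.

The point $y(0)$ lies in $Z_n$. Its stabilizer in $\mathfrak g[t]$ is graded by weight and degree. It contains none of the $n(2r-1)$ vectors $f_\alpha\otimes t^k$ with $(\alpha,\theta)>0$ and $k<n$. Since $\dim Z_n=n(2r-1)$, the orbit of $y(0)$ is dense in $Z_n$. By Steps 2 and 3,
$$U(\mathfrak g[t])w(0)=H^0(Z_n,\mathcal L)^*,$$
and this space has dimension $\operatorname{rank}\mathcal M$.

Lift a homogeneous basis of it to $\mathcal M$. The lifts span a free direct summand $\mathcal P'$ of $\mathcal P$. The module $\mathcal M/\mathcal P'$ is torsion and embeds in the free module $\mathcal P/\mathcal P'$. Hence $\mathcal M=\mathcal P'$. ∎

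This gives freeness for $m=0$ in type A.

For $\mathfrak g=\mathfrak{sp}(U)$ we have $V(a\omega_1)=S^aU$ and $\mathfrak{sl}(U)=\mathfrak{sp}(U)+\mathfrak q$, where $\mathfrak q$ is the stabilizer of the highest weight line. Since $\mathfrak q[t]v\subset Av$, the PBW theorem shows that the families for $\mathfrak{sp}(U)$ and $\mathfrak{sl}(U)$ coincide. Proposition 5 with $\mathbf b=0$ then gives freeness for $m=0$ in type C.

Both classes of sequences $\mu$ are closed under appending $\theta$. By Lemma 3 and induction on $m$, every family in Theorem B is an extension of free modules, so it is free. The sequences split over $A$ and remain exact at $z=0$. Lemma 1(b) completes the proof. ∎

## 5. Proof of Theorem C(1)

Let $\mathfrak g=E_8$ and $\lambda=\omega_1=2\varepsilon_8$, so that $\dim V(\lambda)=3875$. By [FK], $\mathbb L$ is the lattice vertex algebra of the root lattice. We write $e^\nu$ for its lattice vectors.

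For a $\mathfrak g$-module $M$, let $M^\flat=(M/\mathfrak n_-M)_\lambda$ be the multiplicity space of $V(\lambda)$. Let $H_j$ be the part of $\mathbb L^\flat$ of energy $2+j$. The lattice character and the Weyl denominator formula give
$$\sum_j\dim H_j\,q^j=\prod_{\alpha>0}\bigl(1-q^{(\lambda+\rho,\alpha)}\bigr)\Big/\prod_{k\ge1}(1-q^k)^8 .$$
Exactly seven roots have $(\lambda+\rho,\alpha)=1$, namely $\alpha_2,\dots,\alpha_8$. Exactly seven have $(\lambda+\rho,\alpha)=2$, namely $\alpha_1$ and the six roots of height two not involving $\alpha_1$. Hence
$$\dim H_0=\dim H_1=1,\qquad\dim H_2=2.\tag{2}$$

We also use the standard decompositions [S]
$$248\otimes248=1+248+3875+27000+30380,$$
$$248\otimes3875=248+3875+30380+147250+779247 .$$
They show that $V(\lambda)$ occurs once in $\mathfrak g^{\otimes2}$ and three times in $\mathfrak g^{\otimes3}$.

Let $z=(a,-a,b,-b)$, $\sigma=a^2+b^2$ and $X=\Psi_z(K)^\flat\subset\prod_j H_j$. The space $H_4$ has energy $6=16-10$. By Lemma 2, it suffices to prove that
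$$\dim(H_4\cap\operatorname{in}X)\le4\ \text{ if }\sigma=0,\qquad \dim(H_4\cap\operatorname{in}X)\ge5\ \text{ if }\sigma\ne0.\tag{3}$$

### 5.1. Explicit elements

Let $g(t)=1+g_1t+g_2t^2+\cdots$, where $g_j$ is an indeterminate of degree $j$. Put $\phi(t)=\int_0^tg$. Write $\phi=\exp(\sum_{j>0}c_jt^{j+1}\partial_t)\,t$, and set $R=\exp(\sum_{j>0}c_jL_j)$. Then
$$R\mathbf 1=\mathbf 1,\qquad R\,x(z)R^{-1}=g(z)\,x(\phi(z)).$$
Let $\Gamma(w)$ be the coefficient of $e^\lambda$ in $Rw$. The operator $R$ commutes with $\mathfrak g$, and $\lambda$ is the highest weight in energy $2$. So $\Gamma$ induces a map
$$\Gamma:\prod_jH_j\to\mathbb C[[g_1,g_2,\dots]],$$
which sends $H_j$ to homogeneous polynomials of degree $j$.

Consider the roots
$$\alpha,\alpha'=\varepsilon_8\pm\varepsilon_1,\qquad\beta,\gamma=\tfrac12\bigl(\varepsilon_8-\varepsilon_1\pm(-\varepsilon_2+\varepsilon_3+\dots+\varepsilon_7)\bigr).$$
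They satisfy $\lambda=\alpha+\alpha'=\alpha+\beta+\gamma$. The root $\alpha$ is orthogonal to the other three, and $(\beta,\gamma)=-1$. So the coefficient of $e^\lambda$ is $\pm1$ in $e^\alpha(x)e^{\alpha'}(y)\mathbf 1$, and it is $\pm(y-w)^{-1}$ in $e^\alpha(x)e^\beta(y)e^\gamma(w)\mathbf 1$.

It follows that, for any distinct parameters $x,y,w$ among the four, $\Gamma(X)$ contains
$$g(x)g(y)\qquad\text{and}\qquad\frac{g(x)g(y)g(w)}{\phi(y)-\phi(w)} .$$
Write $y=s+\delta$ and $w=s-\delta$. Taking a linear combination, $\Gamma(X)$ also contains $g(x)C(y,w)$, where
$$C(y,w)=\frac1{\delta^2}\left(\frac{g(y)+g(w)}2-\frac{(y-w)g(y)g(w)}{\phi(y)-\phi(w)}\right).$$
Modulo terms of degree at least $5$, we have $C=C_2+sC_3+s^2C_4+\delta^2C_4'$, with
$$\begin{aligned}
C_2&=g_1^2-\tfrac23g_2,\\
C_3&=4g_1g_2-g_1^3-2g_3,\\
C_4&=g_1^4-5g_1^2g_2+4g_2^2+6g_1g_3-4g_4,\\
C_4'&=-\tfrac13g_1^2g_2-\tfrac49g_2^2+2g_1g_3-\tfrac45g_4 .
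\end{aligned}$$
The first three come from $C|_{\delta=0}=g'(s)^2/g(s)-g''(s)/3$. The last comes from setting $s=0$ and using
$$g(\delta)g(-\delta)=1+(2g_2-g_1^2)\delta^2+\Omega\,\delta^4+\cdots,\qquad\Omega=2g_4-2g_1g_3+g_2^2,$$
$$\frac{\phi(\delta)-\phi(-\delta)}{2\delta}=1+\tfrac13g_2\delta^2+\tfrac15g_4\delta^4+\cdots .$$

### 5.2. The case $\sigma=0$

The parameters are the vertices of a square centred at $0$. We have $X=\bigoplus X_S$, where $S$ is the set of vertices at which a current, rather than $\mathbf 1$, is inserted. The summand $X_S$ has dimension $3$ if $|S|=3$, dimension $1$ if $|S|=2$, and is zero if $|S|\le1$.

Since $i^{L_0}x(z)i^{-L_0}=i\,x(iz)$, the operator $i^{L_0}$ maps $X_S$ to $X_{iS}$. There are three orbits of summands: the triples, the sides and the diagonals. An eigenvector is determined by its component in one summand from each orbit. So every eigenspace of $i^{L_0}$ on $X$ has dimension at most $3+1+1=5$.

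The same bound holds on $\operatorname{in}X$. The spaces $H_0$ and $H_4$ have the same eigenvalue. Moreover $H_0\subset\operatorname{in}X$, because $g(x)g(y)$ has constant term $1$. This proves the first inequality in (3).

### 5.3. The case $\sigma\ne0$

The space $X$ is stable under $(-1)^{L_0}$. Take the even parts of the elements of $\Gamma(X)$ and discard the terms of degree above $4$. They form a subspace $Z$ of the eight-dimensional space with basis
$$1;\qquad g_1^2,\ g_2;\qquad g_1^4,\ g_1^2g_2,\ g_2^2,\ g_1g_3,\ g_4 .$$
We show that $Z$ is the whole space. The even part of $X$ then has rank at least $8$ in $H_0\oplus H_2\oplus H_4$. By (2), this gives $\dim(H_4\cap\operatorname{in}X)\ge8-3=5$, as required.

Note that $ab\neq0$ and $a^2\ne b^2$, since the parameters are distinct.

*Pairs.* From $g(a)g(\pm b)$, $g(a)g(-a)$ and $g(b)g(-b)$, we find that $Z$ contains
$$\begin{aligned}
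Y_1&=1+\sigma g_2+a^2b^2g_2^2+(a^4+b^4)g_4,&Y_2&=g_1^2+\sigma g_1g_3,\\
Y_3&=1-a^2b^2\Omega,&Y_4&=2g_2-g_1^2+\sigma\Omega .
\end{aligned}$$
We have
$$Y_1-Y_3-\tfrac\sigma2(Y_2+Y_4)=\tfrac12(a^2-b^2)^2(g_1g_3-g_2^2).$$
Therefore, modulo $Z$,
$$g_1g_3\equiv g_2^2,\qquad g_1^2\equiv-\sigma g_2^2,\qquad g_2\equiv-\sigma g_4,\qquad1\equiv a^2b^2\Omega.\tag{4}$$

*Triples.* The four parameters are $x$, $s\pm\delta$ and $-x-2s$. Summing their squares gives $\delta^2=\sigma-x^2-2xs-3s^2$. So the truncated even part of $g(x)C(y,w)$ is $T_0+x^2T_1+xsT_2+s^2T_3$, where
$$T_0=C_2+\sigma C_4',\quad T_1=g_2C_2-C_4',\quad T_2=g_1C_3-2C_4',\quad T_3=C_4-3C_4'.$$
The choices $(x,s)=(a,0)$ and $(b,0)$ give $T_0,T_1\in Z$. The choices $(-a,\frac{a+b}2)$ and $(-b,\frac{a+b}2)$ then give $T_2,T_3\in Z$. After reduction by (4), these elements have the following coefficients.

| | $g_1^4$ | $g_1^2g_2$ | $g_2^2$ | $g_4$ |
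|---|---|---|---|---|
| $T_0/\sigma$ | $0$ | $-1/3$ | $5/9$ | $-2/15$ |
| $T_1$ | $0$ | $4/3$ | $-20/9$ | $4/5$ |
| $T_2$ | $-1$ | $14/3$ | $-46/9$ | $8/5$ |
| $T_3$ | $1$ | $-4$ | $16/3$ | $-8/5$ |

The combination $T_1+4T_0/\sigma$ reduces to $\frac4{15}g_4$, so $g_4\in Z$. The combination $T_2+T_3$ reduces to $\frac23g_1^2g_2+\frac29g_2^2$. Together with $T_1$, this gives $g_1^2g_2,\,g_2^2\in Z$. Then $T_3$ gives $g_1^4\in Z$, and (4) gives the remaining basis elements.

This proves (3) and Theorem C(1). ∎

## 6. Proof of Theorem C(2) and C(3)

**Lemma 6.** *Let $\mathfrak g$ be simply laced and $k\ge1$. Suppose that some $w\in D_k\setminus D_{k-1}$ satisfies $L_{-1}w\in D_k$. Then R(m,n) fails whenever $n\ge2$ and $m+n\ge k+1$.*

*Proof.* Freeness is preserved by deleting a factor, by Lemma 1(c). By Theorem A(1), it is then also preserved by replacing a factor $V$ with $D$. So it suffices to show that $\mathcal M_{k-1,2}$ is not free.

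Suppose it is free. Then the sequence of Theorem A(1) for $(m,n)=(k,1)$ remains exact at $z=0$. It gives an injection
$$D_k/D_{k-1}\to D_{k+1}/D_k,\qquad v_k\mapsto f_{2k}v_{k+1}=-h_{-1}v_k=-\tfrac1kL_{-1}v_k .$$
Since $[x_j,L_{-1}]=jx_{j-1}$, the map $L_{-1}:D_k\to\mathbb L/D_k$ is $\mathfrak g[t]$-linear. So the injection is induced by $-L_{-1}/k$. It therefore kills the nonzero class of $w$, a contradiction. ∎

**Type $E_8$.** We apply the lemma with $k=3$ and $w=L_{-1}e^\lambda$.

By Lemma 2, $e^\lambda\in D_2$, since it is the initial term of $\pm e^\alpha(x)e^{\alpha'}(y)\mathbf 1$. The module $V(\lambda)$ occurs only once in $D_2\cong(\mathfrak g\oplus\mathbb C)^{\otimes2}$. The vector $w$ is a second highest weight vector of weight $\lambda$, so $w\notin D_2$.

Now apply §5.1 with the three parameters $z=(0,1,-1)$. The space $\Gamma(\Psi_z(D^{\otimes3})^\flat)$ contains $g(\pm1)$, $g(1)g(-1)$ and $C(1,-1)$. Up to degree $2$, these are
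$$1\pm g_1+g_2,\qquad1+2g_2-g_1^2,\qquad g_1^2-\tfrac23g_2 .$$
These four polynomials are independent. By (2), $\Psi_z(D^{\otimes3})^\flat$ surjects onto $H_0\oplus H_1\oplus H_2$. By Lemma 2, $D_3$ therefore contains every copy of $V(\lambda)$ of energy at most $4$. In particular, it contains $w$ and $L_{-1}w$.

Lemma 6 and Theorem A(4) now prove Theorem C(2).

**Type $E_7$.** We apply the lemma with $k=4$ and $w=e^\mu$, where $\mu=2\omega_2$. In the basis of simple roots,
$$\theta=(2,2,3,4,3,2,1),\qquad\mu=(4,7,8,12,9,6,3),$$
$$4\theta-\mu=(4,1,4,4,3,2,1).$$
Since $\mu\not\le3\theta$, we have $e^\mu\notin D_3$.

Under the stabilizer of $\mu$ in the Weyl group, each simple root is conjugate to one of
$$\beta=(1,0,1,1,1,1,1),\qquad\beta=(1,1,2,3,3,2,1).$$
In both cases $\mu+\beta$ is dominant and $\mu+\beta\le4\theta$. By the inclusions of Demazure modules given by the Bruhat order, $e^{\mu+\alpha_i}\in D_4$ for every $i$.

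Apply $f_{\alpha_i}\otimes t^j$ to this vector, with $j=(\mu,\alpha_i)+1$ and $j=(\mu,\alpha_i)$. Up to sign, the results are $e^\mu$ and $(\alpha_i)_{-1}e^\mu$. Hence $e^\mu$ and $L_{-1}e^\mu=\mu_{-1}e^\mu$ both lie in $D_4$. Lemma 6 proves Theorem C(3). ∎
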